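\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hL}{\widehat{\Lambda}_H}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hb}{\widehat{\beta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\col}{col}

\title{On the phase transition of sliced inverse regression:\\
a proof by second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Zhao and Liu showed that sliced inverse regression (SIR) with $p$
predictors and $n$ samples is consistent if and only if $\rho=\lim p/n=0$.
We give a short proof of both directions. It starts from the formula
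$X^\top PX/n$ for the SIR matrix, where $P$ is a projection determined by the
responses. Two second moment calculations then yield the convergence rate of
Lin, Zhao and Liu, in a stronger norm and with a better dependence on the number
of slices. Inconsistency follows from the spectral theorem and a ratio of two
$\chi^2$ variables: in the Gaussian single index model, the expected angle
between the estimated and the true direction is at least $(p-1)/(n+p-1)$ for
every sample size and every number of slices.
\end{abstract}

\noindent\emph{MSC subject classifications:} Primary 62J02; secondary 62H25.\\
\emph{Keywords:} dimension reduction, phase transition, sliced inverse regression.

\section{Introduction.}

Suppose that a response $y\in\R$ depends on a predictor $x\in\R^p$ only through
the projection of $x$ onto a subspace of small dimension. Sliced inverse
regression (SIR, \citealp{Li91}) estimates this subspace by sorting the data
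according to $y$, averaging $x$ within $H$ slices, and extracting the principal
directions of the averages. Its asymptotic theory was developed for fixed $p$ by
\citet{HC92} and \citet{ZN95}, and for $p=o(\sqrt n)$ by \citet{ZMP06}.
\citet{LZL18}, cited below as LZL, found the exact boundary: SIR is consistent
when $p/n\to0$, and fails in the Gaussian single index model when $p/n$ has a
positive limit.

The proof in LZL is long, mainly because sorting makes the samples dependent.
Its positive half rests on an exponential deviation inequality for quadratic
forms of the SIR matrix. That inequality is obtained by conditioning on the end
points of the slices and combining Bernstein's inequality, the Hanson--Wright
inequality and tail bounds for order statistics. A net argument then gives the
operator norm. The negative half adapts the sign-flipping argument of
\citet{JL09} through several geometric lemmas. Later analyses also go through
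deviation inequalities of this type; see \citet{NLL16}, \citet{LLHL21} and
\citet{HTL23}, the last of which weakens the smoothness assumption. For fixed
$p$ and $H$, \citet{Por16} treats the random slices by empirical process theory.

In this article we show that the phase transition needs none of this. The SIR
matrix equals $X^\top PX/n$, where the projection $P$ depends only on the
responses and has a \emph{constant diagonal}. Therefore the mean square of the
noise that survives slicing can be computed exactly. The signal lost by slicing
is bounded by comparing the random slices with the cells cut out by the
population quantiles, and this costs only the variance of a binomial variable.
For the converse, we observe that the leading eigenvector of the SIR matrix is
at least as far from the true direction as the image of that direction under
the matrix, and the law of this image is explicit.

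Several ingredients are borrowed. Writing $x$ as $\E[x|y]$ plus a residual and
using the independence of the residuals given the responses is classical
\citep{HC92}. The matrix form of the estimator appears in \citet{LZL19}. The
sliced stable condition and the use of Gaussian independence in the converse
come from LZL. Inequality \eqref{eq:psd} is a version, for positive
semidefinite matrices, of an angle inequality of \citet{JL09} that LZL also
use. Passing to an $H\times H$ Gram matrix is a standard device for principal
components \citep{JM09}. Our contribution is the short route through
Lemma~\ref{lem:key} and the bound \eqref{eq:sin}.

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:main} states three
theorems, which contain Theorems 1--3 of LZL (numbered as on arXiv), and
Section~\ref{sec:concl} concludes. The proofs are in the two appendices. Beyond
textbook facts they quote one result, the consistency of the sample covariance
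matrix, which enters only Theorem~\ref{thm:cons}.

\section{Preliminaries and notations.}\label{sec:prelim}

\subsection{Sliced inverse regression}

We observe $n$ independent copies $(y_i,x_i)$ of a pair satisfying
\[
y=f(V^\top x,\epsilon),
\]
where $V$ is a $p\times d$ matrix of rank $d$, the noise $\epsilon$ is
independent of $x$, $\E x=0$, and $y$ has a continuous distribution. The target
is the central space $\cS=\col(V)$. Put
\[
\Sigma=\var(x),\qquad m(y)=\E[x|y],\qquad \Lambda=\var(m(y)).
\]
As in LZL, let $n=cH$. The $h$-th slice consists of the samples whose responses
have rank in $((h-1)c,hc]$, and $\bar x_h$ is the mean of their predictors. Let
\[
\hL=\frac1H\sum_{h=1}^H\bar x_h\bar x_h^\top,\qquad
\hS=\frac1n\sum_{i=1}^n x_ix_i^\top .
\]
SIR estimates $\cS$ by $\widehat\cS=\hS^{-1}\col(\widehat V)$, where the columns
of $\widehat V$ are the $d$ leading eigenvectors of $\hL$. The distribution and
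the dimension $p$ may change with $n$, while $d$ and all constants in the
conditions below are fixed.

\begin{itemize}
\item \textbf{(A1) Linearity.} $\E[x|V^\top x]$ is a linear function of $V^\top x$.
\item \textbf{(A2) Coverage.} $\Lambda$ has rank $d$, and its $d$-th eigenvalue
is at least a constant $\lambda_0>0$.
\end{itemize}

For invertible $\Sigma$, (A1) gives
$\E[x|V^\top x]=\Sigma V(V^\top\Sigma V)^{-1}V^\top x$. Since $x$ and $y$ are
independent given $V^\top x$, we recover the relation of \citet{Li91}:
\begin{equation}\label{eq:li}
m(y)=\Sigma V(V^\top\Sigma V)^{-1}\E[V^\top x|y],
\qquad\text{and so, by (A2),}\qquad \col(\Lambda)=\Sigma\cS .
\end{equation}

\subsection{Further notations.}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_2$ and $\|\cdot\|_F$ for
the operator and Frobenius norms, $\Pi_{\cS}$ for the orthogonal projection onto
$\cS$, and $\angle(u,v)\in[0,\pi/2]$ for the angle between two lines.

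Let $X$ and $M$ be the $n\times p$ matrices with rows $x_i^\top$ and
$m(y_i)^\top$, and let $R=X-M$, with rows $r_i^\top$. Let $B$ be the $n\times H$
matrix with $B_{ih}=1$ if sample $i$ lies in slice $h$, and $B_{ih}=0$
otherwise. Then $B^\top B=cI_H$, and the rows of $B^\top X$ are
$c\bar x_h^\top$. Hence $P=BB^\top/c$ is an orthogonal projection, it is a
function of $y_1,\dots,y_n$, and
\begin{equation}\label{eq:proj}
\hL=\frac1nX^\top PX,\qquad PB=B,\qquad P_{ii}=\frac1c\quad\text{for all }i.
\end{equation}

Finally, divide $\R$ into consecutive intervals $J_1,\dots,J_H$ with
$\mathbb P(y\in J_h)=1/H$. These intervals are not random. Define
\[
\mu_h=\E[m(y)\mid y\in J_h],\qquad
\Delta_H=\frac1H\sum_{h=1}^H\E\big[\|m(y)-\mu_h\|^2\,\big|\,y\in J_h\big].
\]

\section{Consistency of SIR.}\label{sec:main}

We work under the remaining two conditions of LZL.

\begin{itemize}
\item \textbf{(A3) Boundedness.} The eigenvalues of $\Sigma$ lie in $[C_1,C_2]$
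with $C_1>0$, and $x$ is sub-Gaussian: $(\E|u^\top x|^q)^{1/q}\le K\sqrt q$ for
all unit vectors $u$ and all $q\ge1$.
\item \textbf{(A4) Sliced stability.} The curve $m$ has a finite fourth moment
and is $\vartheta$-sliced stable for some $\vartheta>0$.
\end{itemize}

\begin{definition}[LZL]
The curve $m$ is $\vartheta$-sliced stable if there are positive constants
$\gamma_1<1<\gamma_2$ and $\gamma_3$ with the following property. Whenever $\R$
is divided into intervals $S_1,\dots,S_H$ with
$\gamma_1/H\le\mathbb P(y\in S_h)\le\gamma_2/H$,
\begin{equation}\label{eq:ss}
\frac1H\sum_{h=1}^H\var\big(b^\top m(y)\mid y\in S_h\big)
\le\gamma_3H^{-\vartheta}\var\big(b^\top m(y)\big)
\qquad\text{for all }b\in\cS .
\end{equation}
\end{definition}

Every vector in $\R^p$ is the sum of a vector in $\cS$ and a vector orthogonal
to $\Sigma\cS$, and the latter annihilates $m(y)$ by \eqref{eq:li}. So
\eqref{eq:ss} holds for all $b\in\R^p$. Taking $S_h=J_h$ and summing over an
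orthonormal basis gives
\begin{equation}\label{eq:delta}
\Delta_H\le\gamma_3H^{-\vartheta}\tr\Lambda .
\end{equation}
This is the only consequence of sliced stability that we use.

\begin{thm}\label{thm:rate}
Let $y$ be continuous, $\E x=0$ and $\E\|x\|^2<\infty$. For all $p$ and all $n=cH$,
\begin{equation}\label{eq:general}
\E\|\hL-\Lambda\|_F\le 2\Delta_H+\frac{4H\tr\Lambda}{\sqrt n}
+\frac{H\tr\Sigma}{n}+2\sqrt{\frac{H\tr\Sigma\,\tr\Lambda}{n}}
+\sqrt{\frac{\E\|m(y)\|^4}{n}} .
\end{equation}
Under (A1)--(A4) it follows that, for a constant $C$ not depending on $n,p,H$,
\begin{equation}\label{eq:rate}
\E\|\hL-\Lambda\|_F\le C\left(\frac1{H^{\vartheta}}+\frac H{\sqrt n}
+\frac{Hp}{n}+\sqrt{\frac{Hp}{n}}\right).
\end{equation}
In particular,
\begin{equation}\label{eq:lzl}
\|\hL-\Lambda\|_2=O_P\left(\frac1{H^{\vartheta}}+\frac{H^2p}{n}
+\sqrt{\frac{H^2p}{n}}\right).
\end{equation}
\end{thm}

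The bound \eqref{eq:lzl} is Theorem 1 of LZL. Their standing assumption
$H=o(\log n\wedge\log p)$ is not required here, and the proof uses (A3) only to
bound second and fourth moments.

When $\rho=0$, LZL take $H=\log(n/p)$ so that the right side of \eqref{eq:lzl}
tends to zero. The next theorem covers this choice and every other choice with
that property.

\begin{thm}\label{thm:cons}
Assume (A1)--(A4) and $p/n\to0$. Let $H\to\infty$ with $H^2/n\to0$ and
$Hp/n\to0$. Then, in probability,
\[
\|\hS^{-1}\hL-\Sigma^{-1}\Lambda\|_2\to0
\qquad\text{and}\qquad
\|\Pi_{\widehat\cS}-\Pi_{\cS}\|_2\to0 .
\]
The second limit also holds for the span of the $d$ leading eigenvectors of
$\hS^{-1}\hL$, and both limits hold with $\Sigma$ in place of $\hS$.
\end{thm}

\begin{rmk}
If the law of $(y,V^\top x)$ does not change with $n$, then (A4) can be dropped
from Theorem~\ref{thm:cons}. Indeed, by \eqref{eq:li} and (A3), $m(y)$ is a
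matrix of bounded norm applied to a fixed square integrable function of $F(y)$,
where $F$ is the distribution function of $y$. The averages of a function in
$L^2[0,1]$ over $H$ equal intervals converge to it in $L^2$. Thus
$\Delta_H\to0$, which is all that \eqref{eq:general} requires.
\end{rmk}

We now turn to the necessity of $\rho=0$, in the same setting as LZL.

\begin{thm}\label{thm:incons}
Let $x\sim N(0,I_p)$ with $p\ge2$, and let $y=f(\beta^\top x,\epsilon)$ with
$\|\beta\|=1$, so that $\Lambda=\lambda\beta\beta^\top$ for some
$\lambda\in[0,1]$. Let $\hb$ be a leading unit eigenvector of $\hL$.
\begin{itemize}
\item[(i)] Assume (A2) and (A4). If $p/n\to\rho\in(0,\infty)$, $H\to\infty$ and
$H^2/n\to0$, then
\[
\max\{\rho,\sqrt{\lambda\rho}\}-o_P(1)\le\|\hL-\Lambda\|_2
\le\rho+\sqrt{\lambda\rho}+o_P(1).
\]
Since $\lambda_0\le\lambda\le1$, the error has exact order $\rho\vee\sqrt\rho$.
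\item[(ii)] For all $p\ge2$ and all $n=cH$,
\[
\E\angle(\beta,\hb)\ge\E\sin^2\angle(\beta,\hb)\ge\frac{p-1}{n+p-1}.
\]
If $p/n\to\rho\in(0,\infty]$, then
$\liminf\E\angle(\beta,\hb)\ge1/(1+\rho^{-1})>0$, and also
$\sin^2\angle(\beta,\hb)\ge1/(1+\rho^{-1})-o_P(1)$.
\end{itemize}
\end{thm}

Part (ii) needs neither (A2) nor (A4), and it shows that no choice of $H$ can
make $\hb$ consistent when $\rho>0$. Theorems~\ref{thm:cons} and
\ref{thm:incons} together give the phase transition.

\section{Conclusion.}\label{sec:concl}

The threshold $p/n\to0$ for SIR can be established without any concentration
inequality for sliced samples. Consistency follows from the two moment bounds
in Lemma~\ref{lem:key}, and inconsistency from the law of the single vector
$\hL\beta$. We have not treated the screening algorithm DT-SIR from the second
part of LZL. Its analysis takes a union bound over a very large number of
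coordinates, and exponential inequalities remain the appropriate tool there.

\appendix
\bigskip
\begin{center}\textbf{\Large Appendices}\end{center}

\section{The key lemma.}

Part (i) measures the noise that survives slicing, and part (ii) the signal
that slicing removes.

\begin{lem}\label{lem:key}
If $y$ is continuous, $\E x=0$ and $\E\|x\|^2<\infty$, then
\begin{itemize}
\item[(i)] $\E\|PR\|_F^2=H\tr(\Sigma-\Lambda)\le H\tr\Sigma$;
\item[(ii)] $\E\|(I-P)M\|_F^2\le 2n\Delta_H+4H\sqrt n\,\tr\Lambda$.
\end{itemize}
\end{lem}

\subsection{Proof of Lemma~\ref{lem:key} (i).}

We have $\|PR\|_F^2=\sum_{i,j}P_{ij}\,r_i^\top r_j$. Given $y_1,\dots,y_n$, the
matrix $P$ is fixed and the $r_i$ are independent with mean zero, so the terms
with $i\ne j$ have mean zero. Since $P_{ii}=1/c$ is not random, the remaining
terms have total mean $(n/c)\E\|r_1\|^2=H\tr(\Sigma-\Lambda)$. \qed

\subsection{Proof of Lemma~\ref{lem:key} (ii).}

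Let $U$ be the $H\times p$ matrix with rows $\mu_h^\top$, and let $A$ be the
$n\times H$ matrix with $A_{ih}=1(y_i\in J_h)$. As $I-P$ is an orthogonal
projection that annihilates $B$,
\begin{equation}\label{eq:split}
\|(I-P)M\|_F^2\le\|M-BU\|_F^2\le2\|M-AU\|_F^2+2\|(A-B)U\|_F^2 .
\end{equation}
By definition, $\E\|M-AU\|_F^2=n\Delta_H$. Row $i$ of $(A-B)U$ is
$(\mu_h-\mu_k)^\top$, where $y_i\in J_h$ and sample $i$ lies in slice $k$. It
vanishes if $h=k$, and otherwise its squared norm is at most
$2\|\mu_h\|^2+2\|\mu_k\|^2$. Hence
\begin{equation}\label{eq:mismatch}
\|(A-B)U\|_F^2\le2\sum_{h=1}^H\|\mu_h\|^2\sum_{i=1}^n|A_{ih}-B_{ih}| .
\end{equation}

Let $N_h$ be the number of responses in $J_1\cup\dots\cup J_h$, with $N_0=0$.
Column $h$ of $A$ marks the samples with rank in $(N_{h-1},N_h]$, and column $h$
of $B$ marks those with rank in $((h-1)c,hc]$. Therefore
\[
\sum_{i=1}^n|A_{ih}-B_{ih}|\le|N_{h-1}-(h-1)c|+|N_h-hc| .
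\]
Each $N_h$ is binomial with mean $hc$ and variance at most $n/4$, so the right
side has mean at most $\sqrt n$. Also
$\sum_h\|\mu_h\|^2\le H\,\E\|m(y)\|^2=H\tr\Lambda$ by Jensen's inequality. Thus
\eqref{eq:mismatch} gives $\E\|(A-B)U\|_F^2\le2H\sqrt n\tr\Lambda$, and the claim
follows from \eqref{eq:split}. \qed

\section{Proofs of the theorems in Section~\ref{sec:main}.}

\subsection{Proof of Theorem~\ref{thm:rate}.}

Substituting $X=M+R$ in \eqref{eq:proj}, we obtain
\[
n(\hL-\Lambda)=-M^\top(I-P)M+R^\top PR+(M^\top PR+R^\top PM)+(M^\top M-n\Lambda).
\]
The Frobenius norm is submultiplicative and $P$, $I-P$ are orthogonal
projections, so
\[
n\|\hL-\Lambda\|_F\le\|(I-P)M\|_F^2+\|PR\|_F^2+2\|M\|_F\|PR\|_F
+\|M^\top M-n\Lambda\|_F .
\]
Lemma~\ref{lem:key} bounds the means of the first two terms. Since
$\E\|M\|_F^2=n\tr\Lambda$, the Cauchy--Schwarz inequality bounds the mean of the
third by $2\sqrt{nH\tr\Sigma\tr\Lambda}$. The last term is the norm of a sum of
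$n$ independent centered matrices $m(y_i)m(y_i)^\top-\Lambda$, so its second
moment is at most $n\E\|m(y)\|^4$. This proves \eqref{eq:general}.

Now assume (A1)--(A4). Then $\tr\Sigma\le C_2p$, and $\tr\Lambda\le C_2d$ because
$\Lambda\preceq\Sigma$ has rank $d$. If $u_1,\dots,u_d$ is an orthonormal basis
of $\col(\Lambda)$, the Cauchy--Schwarz and Jensen inequalities give
\[
\E\|m(y)\|^4\le d\sum_{j=1}^d\E(u_j^\top m(y))^4
\le d\sum_{j=1}^d\E(u_j^\top x)^4\le16d^2K^4 .
\]
Together with \eqref{eq:delta}, these bounds turn \eqref{eq:general} into
\eqref{eq:rate}. Finally \eqref{eq:lzl} follows from Markov's inequality,
$\|\cdot\|_2\le\|\cdot\|_F$, and $H,p\ge1$. \qed

\subsection{Proof of Theorem~\ref{thm:cons}.}

We use the standard bound for the sample covariance matrix
\citep[Remark 5.40]{Ver12}: under (A3) there are $C',c'>0$, depending only on
$K$, such that for each $t\ge0$, with probability at least $1-2e^{-c't^2}$,
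\[
\|\hS-\Sigma\|_2\le\max\{\eta,\eta^2\},\qquad \eta=C'\sqrt{p/n}+t/\sqrt n .
\]
With $t=n^{1/4}$ this gives $\|\hS-\Sigma\|_2=o_P(1)$. By \eqref{eq:rate},
$\|\hL-\Lambda\|_2=o_P(1)$ as well. By Weyl's inequality, with probability
tending to one, the eigenvalues of $\hS$ lie in $[C_1/2,2C_2]$ and the $d$-th
eigenvalue of $\hL$ is at least $\lambda_0/2$. We work on this event. The first
limit follows from $\|\Sigma^{-1}\Lambda\|_2\le C_2/C_1$ and
\[
D:=\hS^{-1}\hL-\Sigma^{-1}\Lambda
=\hS^{-1}\big[(\hL-\Lambda)+(\Sigma-\hS)\Sigma^{-1}\Lambda\big].
\]

Let $b\in\widehat\cS$ be a unit vector. Then $\hS b\in\col(\widehat V)$ has norm
at most $2C_2$, so $\hS b=\hL w$ for some $w$ with $\|w\|\le4C_2/\lambda_0$. Thus
$b=\Sigma^{-1}\Lambda w+Dw$, and $\Sigma^{-1}\Lambda w\in\cS$ by \eqref{eq:li}.
Every unit vector of $\widehat\cS$ is therefore within $4C_2\|D\|_2/\lambda_0$ of
$\cS$. The two spaces have the same dimension, so this quantity also bounds
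$\|\Pi_{\widehat\cS}-\Pi_\cS\|_2$.

The matrix $\hS^{-1}\hL$ is self-adjoint for the inner product $u^\top\hS v$, and
its $d$-th eigenvalue is at least $\lambda_0/(4C_2)$. So a unit vector in the
span of its $d$ leading eigenvectors again has the form $\hS^{-1}\hL w$ with
$\|w\|$ bounded by a constant, and the same argument applies. All steps remain
valid with $\Sigma$ in place of $\hS$. \qed

\subsection{Proof of Theorem~\ref{thm:incons}.}

Rotate the coordinates so that $\beta$ is the first basis vector, and write
$X=(z,W)$ with $z\in\R^n$. The matrix $W$ has independent $N(0,1)$ entries and
is independent of $(z,y_1,\dots,y_n)$. The matrix $Q=B/\sqrt c$ has orthonormal
columns and $P=QQ^\top$. With $a=Q^\top z$ and $G=Q^\top W$, formula
\eqref{eq:proj} becomes
\begin{equation}\label{eq:block}
n\hL=\begin{pmatrix}\|a\|^2&a^\top G\\ G^\top a&G^\top G\end{pmatrix}.
\end{equation}
Given $(z,y_1,\dots,y_n)$, the $H\times(p-1)$ matrix $G$ has independent
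$N(0,1)$ entries. Moreover $a\ne0$ almost surely, because $Q$ takes only
finitely many values and $z$ is Gaussian. Consequently
\[
\xi=\|G^\top a\|^2/\|a\|^2\sim\chi^2_{p-1}\quad\text{is independent of }z .
\]

\medskip\noindent\textbf{(i)}
We compute the norms of the blocks of $\hL-\Lambda$. The entry $\|a\|^2/n$ is the
SIR matrix of the one-dimensional data $(y_i,z_i)$, so Theorem~\ref{thm:rate}
with $p=1$ gives $\|a\|^2/n-\lambda=o_P(1)$. Next,
\[
\|G^\top a\|/n=\sqrt{(\|a\|^2/n)(\xi/n)}=\sqrt{\lambda\rho}+o_P(1).
\]
The diagonal entries of $GG^\top$ have mean $p-1$ and variance $2(p-1)$, and the
other entries have mean zero and variance $p-1$. Hence
\[
\E\|GG^\top-(p-1)I_H\|_F^2=H(H+1)(p-1)=o(n^2),
\]
and so $\|G^\top G\|_2/n=\|GG^\top\|_2/n=\rho+o_P(1)$. The norm of $\hL-\Lambda$
is at least the largest of these three block norms and at most their sum.

\medskip\noindent\textbf{(ii)}
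Let $\widehat\lambda>0$ be the largest eigenvalue of $\hL$. Since $\hL$ is
positive semidefinite, its spectral decomposition gives
\[
\widehat\lambda\,(\beta^\top\hb)^2\le\beta^\top\hL\beta,
\qquad
\|\hL\beta\|^2\le\widehat\lambda\,\beta^\top\hL\beta .
\]
Multiplying these inequalities and reading $\hL\beta$ from the first column of
\eqref{eq:block}, we get
\begin{equation}\label{eq:psd}
\cos^2\angle(\beta,\hb)\le\frac{(\beta^\top\hL\beta)^2}{\|\hL\beta\|^2}
=\frac{\|a\|^4}{\|a\|^4+\|a\|^2\xi}.
\end{equation}
As $\|a\|\le\|z\|$, it follows that
\begin{equation}\label{eq:sin}
\sin^2\angle(\beta,\hb)\ge\frac{\xi}{\xi+\|z\|^2}.
\end{equation}
Here $\xi\sim\chi^2_{p-1}$ and $\|z\|^2\sim\chi^2_n$ are independent. The right
side therefore has the $\mathrm{Beta}((p-1)/2,\,n/2)$ distribution, whose mean is
$(p-1)/(n+p-1)$. If $p/n\to\rho\in(0,\infty]$, it converges in probability to
$1/(1+\rho^{-1})$ by the law of large numbers. Since $\theta\ge\sin^2\theta$ for
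$\theta\ge0$, all assertions of (ii) follow. \qed

\end{document}
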